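\documentclass[prd,showkeys,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}
\title{The Shortest Trace Formulae for Determinants and the Cayley-Hamilton Theorem, with Applications to Chiral Perturbation Theory and General Relativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every nonzero polynomial relation among the traces of the positive powers of an $n\times n$ matrix has at least $p(n+1)$ terms, where $p$ is the partition function. The bound is sharp, and for $n\geq4$ we find all the relations that attain it. It follows that the trace formulae for the determinant and for the Cayley-Hamilton identity cannot be shortened by using other positive powers or denominators. When negative powers are allowed, the shortest identity for the determinant has exactly $p(\lfloor n/2\rfloor)+p(\lceil n/2\rceil)$ terms. We apply these results to chiral fields and to the determinant of the metric.
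\end{abstract}
\keywords{trace identities, Cayley-Hamilton theorem, power sums, sparse polynomials.}
\maketitle

\section{Introduction}

The Cayley-Hamilton theorem forces the traces $T_a=\mathrm{tr}(\mathbf A^a)$ of an $n\times n$ matrix to obey polynomial relations. Such relations are a standard tool for shortening the operator lists of chiral perturbation theory \cite{FS,BCE}. For $n=2$ and $n=3$ the first ones are
\begin{gather}
T_1^3-3T_1T_2+2T_3=0\;,\\
T_1^4-6T_1^2T_2+3T_2^2+8T_1T_3-6T_4=0\;.
\end{gather}
Silva \cite{Silva} computed the coefficients of $\det(\lambda\mathbf I-\mathbf A)=\sum_mD_m\lambda^{n-m}$ recursively from the traces. Zhang, Yan and Li \cite{ZYL} solved the recursion in the form
\begin{equation}
D_m=\sum_{k_1+2k_2+\cdots+mk_m=m}\;\prod_{a=1}^m\frac1{k_a!}\Big(-\frac{T_a}{a}\Big)^{k_a}\;,\label{Dm}
\end{equation}
which is also a classical formula for symmetric functions \cite{Mac}. It has $p(m)$ terms, one for each partition of $m$. Thus $\det\mathbf A=(-1)^nD_n$ takes 42 terms for $n=10$ and 2436 terms for $n=26$. The higher traces satisfy infinitely many further relations, and one may hope that some combination of them gives a shorter formula.

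Much is known about trace relations. Procesi and Razmyslov described the ideal of all of them \cite{Procesi,Razmyslov}, and Dvornicich and Zannier determined when $n+1$ traces of powers generate the field of invariants \cite{DZ}. These results do not count terms, and finding short polynomials in an ideal is undecidable in general \cite{BHK}. The closest earlier result is due to Draisma, Kahle and Wiersig \cite{DKW}: a nonzero polynomial vanishing on the matrices of rank $n$ has at least $(n+1)!$ terms, and the minors are essentially the only shortest ones. This settles the question for multilinear relations in several matrices (see Sec.~\ref{sec-chpt}). It does not cover one matrix, since polarization increases the number of terms. We know of no earlier sharp bound in that case.

In this paper we show that every relation among $T_1,T_2,\ldots$ has at least $p(n+1)$ terms, whatever its degree. For $n=4$ and $n\geq6$ the only shortest relations are the monomial multiples of $D_{n+1}(\mathbf A^r)=0$, and for $n=5$ there is exactly one more family. So the formulae of Ref.~\cite{ZYL} are optimal as long as only positive powers are used. With negative powers the determinant has a much shorter formula, and we find the exact minimum there as well. Throughout, we count the terms of a formula in expanded form, not the cost of evaluating it.

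The bounds and the classification are proved in Sec.~\ref{sec-trace}. Chiral fields are treated in Sec.~\ref{sec-chpt} and the metric in Sec.~\ref{sec-gr}, and Sec.~\ref{sec-con} concludes. App.~\ref{app} settles the case $n=4$, on which the induction for the classification rests.

\section{Trace Formulae\label{sec-trace}}

We work over $\mathbb C$. In terms of the eigenvalues $x\in\mathbb C^n$, the traces are $T_a(x)=x_1^a+\cdots+x_n^a$. Let $t_1,t_2,\ldots$ be indeterminates, and put $\partial_a=\partial/\partial t_a$ and $\theta_a=t_a\partial_a$. A \emph{term} is a nonzero constant times a monomial, and $|F|$ is the number of terms of a polynomial $F$. We call $F$ an \emph{$n$-relation} if $F(T(x))=0$ for all $x\in\mathbb C^n$. Setting $x_n=0$ shows that an $n$-relation is also an $(n-1)$-relation.

We regard Eq.~\eqref{Dm} as a polynomial in the $t_a$ for every $m\geq0$, and put $E_m=D_m|_{t_1=0}$. Then
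\begin{equation}
\sum_mD_ms^m=\exp\Big(-\sum_a\frac{t_a}{a}s^a\Big)\;,\qquad \partial_aD_m=-\frac1aD_{m-a}\;,\label{gen}
\end{equation}
and $D_m$ is an $n$-relation for $m>n$. The polynomial $F^{[r]}$ is obtained from $F$ by $t_a\mapsto t_{ra}$, which corresponds to $\mathbf A\mapsto\mathbf A^r$.

Let $p_k(m)$ be the number of partitions of $m$ into parts $\geq k$. Thus $p_1=p$, and we write $q=p_2$, so that $|E_m|=q(m)=p(m)-p(m-1)$. According as a partition has a part equal to $k$ or not,
\begin{equation}
p_k(m)=p_k(m-k)+p_{k+1}(m)\quad(m\geq k)\;,\qquad\text{and}\qquad p_k(m)\leq1\quad(m<2k)\;.\label{rec}
\end{equation}
We shall also use
\begin{equation}
q(m)\leq q(m+1)\;\;(m\geq1)\;,\qquad q(m)<q(m+1)\;\;(m\geq7)\;,\qquad q(n+2)<p(n)\;\;(n\geq3)\;.\label{ineq}
\end{equation}
For the first two, add 1 to the largest part. This injection misses $(2,\ldots,2)$ when $m+1\geq4$ is even and $(3,3,3,2,\ldots,2)$ when $m+1\geq9$ is odd. For the third, replace a smallest part $j$ by $j-2$ ones. This injection misses $(2,1,\ldots,1)$.

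\subsection{The lower bound}

The proof needs a more general statement, in which some of the traces are set to zero. For a finite set $B$ of positive integers let
\[
W_n(B)=\{x\in\mathbb C^n:\;T_b(x)=0\text{ for all }b\in B\}\;.
\]
We write $W_n(a)$ for $W_n(\{a\})$. A point of $W_n(B)$ is \emph{regular} if the map $x\mapsto(T_b(x))_{b\in B}$ is a submersion there.

\begin{theorem}\label{thm1}
Let $B$ have $k-1$ elements, and let $G\neq0$ be a polynomial in the $t_a$ with $a\notin B$. If $G(T(x))=0$ on $W_n(B)$, then $|G|\geq p_k(n+1)$. In particular, every nonzero $n$-relation has at least $p(n+1)$ terms.
\end{theorem}

The bound is attained by $D_{n+1}$ with $t_1=\cdots=t_{k-1}=0$, for $k\leq n+1$. We first prove two lemmas. The first follows from results of Conca, Singh and Soundararajan \cite[Sec.~2]{CSS}, and we include a short proof.

\begin{lemma}\label{lem1}
Let $|B|=k-1$ and $m\geq2k-1$. Then the regular points are dense in $W_m(B)$. For $a\notin B$, the function $T_a$ does not vanish identically on any irreducible component of $W_m(B)$.
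\end{lemma}

{\bfseries Proof.} Let $C$ be a set of $c\geq1$ positive integers. The Jacobian of $(T_b)_{b\in C}$ has rank less than $c$ at $x$ exactly when some nonzero polynomial $\sum_{b\in C}\lambda_bu^{b-1}$ vanishes at $u=x_1,\ldots,x_m$. Each $[\lambda]\in\mathbb P^{c-1}$ allows only finitely many $x$. So this critical locus has dimension at most $c-1$, and $\dim W_m(C)\leq\max(m-c,c-1)$.

Every component of $W_m(B)$ has dimension at least $m-k+1\geq k$. It therefore lies neither in the critical locus for $B$, nor in $W_m(B\cup\{a\})$, whose dimension is at most $m-k$. $\Box$

The next lemma says that one derivative costs only $k$ eigenvalues.

\begin{lemma}\label{lem2}
In the setting of Theorem~\ref{thm1}, suppose that $n\geq3k-1$. Then $G$ contains a variable $t_a$ such that $\partial_aG$ vanishes on $W_{n-k}(B)$.
\end{lemma}

{\bfseries Proof.} Since $0\in W_n(B)$, the polynomial $G$ is not constant. Let $S$ consist of $B$ and the indices of the variables in $G$, so that $|S|\geq k$. Consider
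\[
\varphi:\mathbb C^k\to\mathbb C^S\;,\qquad\varphi(u)=(T_c(u))_{c\in S}\;,
\]
and let $X$ be the Zariski closure of its image. By Chevalley's theorem, $X$ is also the closure in the usual topology. A generalized Vandermonde determinant is a nonzero polynomial, so $X$ is irreducible of dimension $k$. It contains $0$ and is stable under the scaling $(z_c)\mapsto(s^cz_c)$, $s\neq0$. The $k-1$ equations $z_b=0$, $b\in B$, cut out of $X$ a set of dimension at least one. Choose a point $z\neq0$ in this set.

Take $u_\nu\in\mathbb C^k$ with $\varphi(u_\nu)\to z$, and let $y$ be a regular point of $W_{n-k}(B)$. Since $T_b(u_\nu)\to0$ for $b\in B$, the implicit function theorem gives $y_\nu\to y$ with $T_b(y_\nu)=-T_b(u_\nu)$ for all $b\in B$ and large $\nu$. Then $(y_\nu,u_\nu)\in W_n(B)$, and in the limit $G(T(y)+z)=0$. The same holds for every rescaling of $z$. If $a$ is the least index with $z_a\neq0$, we get
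\[
0=G\big((T_c(y)+s^cz_c)_c\big)=G(T(y))+s^az_a\,\partial_aG(T(y))+O(s^{a+1})\;.
\]
Hence $\partial_aG(T(y))=0$. Here $a\in S\setminus B$ does not depend on $y$, and the regular points are dense by Lemma~\ref{lem1}. $\Box$

{\bfseries Proof of Theorem~\ref{thm1}.} We use induction on $n$ and, for fixed $n$, downward induction on $k$. If $n+1<2k$, then $p_k(n+1)\leq1$ and there is nothing to prove. So let $n\geq2k-1$. By Lemma~\ref{lem1} we may divide out monomial factors, and assume that no variable divides $G$.

We claim that some variable $t_a$ of $G$ occurs in at least $p_k(n+1-k)$ terms. If $n<3k-1$, this number is at most 1 and any variable of $G$ will do. Otherwise take $a$ from Lemma~\ref{lem2} and apply the induction hypothesis to $\partial_aG$.

The remaining terms form $G|_{t_a=0}$. This polynomial is nonzero and vanishes on $W_n(B\cup\{a\})$, so it has at least $p_{k+1}(n+1)$ terms. By Eq.~\eqref{rec}, the two counts add up to $p_k(n+1)$. $\Box$

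Splitting the terms according to one variable is a familiar way of proving sparsity bounds; it is used for another ideal in Ref.~\cite[Sec.~6]{HMM}. Lemma~\ref{lem2} is what produces the recurrence of the partition function here.

\subsection{The case of equality}

{\bfseries Example 1.} For small $n$, the relation $D_{n+1}=0$ is not the only shortest one. For $n=2$ and $n=3$ we have respectively
\[
T_1^5-5T_1T_2^2+4T_5=0\;,\qquad T_1^5-5T_1^3T_2+5T_1^2T_3+5T_2T_3-6T_5=0\;,
\]
with $3=p(3)$ and $5=p(4)$ terms. For $n=5$, the relation $t_1D_6+D_7=(1-\theta_1)D_7$ loses the four terms of $D_7$ that are linear in $t_1$. It therefore has $11=p(6)$ terms.

\begin{theorem}\label{thm2}
Let $n\geq4$, and let $F$ be an $n$-relation with exactly $p(n+1)$ terms. Then there are a term $\mu$ and an integer $r\geq1$ such that
\[
F=\mu D_{n+1}^{[r]}\;,\qquad\text{or}\qquad n=5\;\text{ and }\;F=\mu\,(t_1D_6+D_7)^{[r]}\;.
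\]
\end{theorem}

We need one more observation.

\begin{lemma}\label{lem3}
Let $G$ be an $m$-relation, $m\geq1$. Suppose that $b$ is not a sum of two or more indices of variables of $G$, repetitions allowed. Then $\partial_bG$ is an $(m-1)$-relation.
\end{lemma}

{\bfseries Proof.} For $y\in\mathbb C^{m-1}$, the coefficient of $s^b$ in $G(T(y,s))=0$ is $\partial_bG(T(y))$. $\Box$

{\bfseries Proof of Theorem~\ref{thm2}.} The case $n=4$ is proved in App.~\ref{app}. Let $n\geq5$ and use induction. We may assume that no variable divides $F$. Let $a$ be the least index occurring in $F$, and put $F_0=F|_{t_a=0}$. Then $\partial_aF$ is an $(n-1)$-relation by Lemma~\ref{lem3}, and $F_0$ vanishes on $W_n(a)$. Theorem~\ref{thm1} forces
\[
|\partial_aF|=p(n)\;,\qquad|F_0|=q(n+1)\;.
\]
If $F=F_0+t_a^jF_1$ with $F_1$ free of $t_a$, then $F_1$, and hence $F_0$, would be an $(n-1)$-relation. This is impossible, because $q(n+1)<p(n)$. So $\partial_aF$ contains at least two different powers of $t_a$.

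By induction, $\partial_aF$ is a term times $D_n^{[r]}$ or, if $n=6$, possibly a term times $(t_1D_6+D_7)^{[r]}$. The second factor must contain $t_a$, so $r\leq a$. It also contains $t_r$, so $r=a$. For the rest of this proof, $D_j$ and $E_j$ stand for $D_j^{[a]}$ and $E_j^{[a]}$. Thus, with $e\geq0$ and a term $\mu$ free of $t_a$,
\[
\partial_aF=\mu t_a^eD_n\;,\qquad\text{or}\qquad n=6\;\text{ and }\;\partial_aF=\mu t_a^e(t_aD_6+D_7)\;.
\]
By Eq.~\eqref{gen}, the $j$-relation
\[
K_{j,e}=\sum_{i=0}^e\frac{e!}{(e-i)!}\,t_a^{e-i}D_{j+1+i}
\]
satisfies $\partial_aK_{j,e}=-t_a^eD_j$ and $K_{j,e}|_{t_a=0}=e!\,E_{j+1+e}$. Put $H=F+\mu K_{n,e}$ in the first case, and $H=F+\mu(K_{6,e+1}+K_{7,e})$ in the second. Then $H$ is an $n$-relation free of $t_a$, and
\[
H=F_0+\gamma\mu E_N\;,\qquad\gamma\neq0\;,
\]
where $N=n+1+e$ in the first case and $N=n+2+e$ in the second.

Suppose that $N\leq n+2$. By Eq.~\eqref{ineq}, $|H|\leq q(n+1)+q(n+2)<p(n+1)$, so $H=0$ and $q(N)=q(n+1)$. By Eq.~\eqref{ineq} again, either $N=n+1$, or $N=n+2$ and $n=5$. These give $F=-\mu D_{n+1}$ and $F=-\mu(t_aD_6+D_7)$, as claimed.

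It remains to exclude $N\geq n+3$. Let $f_0<f_1$ be the two smallest exponents of $t_{2a}$ in $F_0$, taking $f_1=f_0+1$ if only one exponent occurs. Put $\Theta=(\theta_{2a}-f_0)(\theta_{2a}-f_1)$ and $m=n-2$. All indices in $H$ exceed $a$, so $\Theta H$ is an $m$-relation by Lemma~\ref{lem3}. Since $\partial_{2a}E_j=-E_{j-2}/2$, there are constants $\alpha,\beta$ with
\begin{equation}
\Theta(\mu E_N)=\mu\Big(\frac14t_{2a}^2E_{N-4}+\alpha t_{2a}E_{N-2}+\beta E_N\Big)\;.\label{Theta}
\end{equation}
On $\mathbb C^m$, Eq.~\eqref{gen} gives for $j\geq m$
\[
E_j=\sum_{i=0}^m\frac{T_a^{j-i}}{(j-i)!}D_i\;,\qquad D_m=(-1)^m(x_1\cdots x_m)^a\;.
\]
So the bracket in Eq.~\eqref{Theta} equals $T_a^{N-4-m}$ times a polynomial whose restriction to $W_m(a)$ is a nonzero multiple of $T_{2a}^2D_m$. This restriction is not zero, as the point with $(x_i^a)=(1,\ldots,1,1-m)$ shows. Also $N-4-m\geq1$. Hence Eq.~\eqref{Theta} vanishes on $W_m(a)$ but not on all of $\mathbb C^m$, and the same is true of $\Theta F_0$.

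By Theorem~\ref{thm1}, $F_0$ therefore has at least $q(n-1)$ terms in which the exponent of $t_{2a}$ exceeds $f_1$. It has at least one term with exponent $f_1$. By Lemma~\ref{lem1}, the coefficient of $t_{2a}^{f_0}$ vanishes on $W_n(\{a,2a\})$, so it has at least $p_3(n+1)$ terms. Altogether
\[
|F_0|\geq q(n-1)+1+p_3(n+1)=q(n+1)+1\;,
\]
a contradiction. $\Box$

\subsection{The determinant and the Cayley-Hamilton identity}

The identity $\det\mathbf A=(-1)^nD_n$ has $p(n)+1$ terms, counting the determinant itself. No rational or implicit formula is shorter.

\begin{proposition}\label{prop1}
Let $\Phi(\delta,t)\neq0$ be a polynomial with $\Phi(\det\mathbf A,T)=0$ for all $n\times n$ matrices. Then $|\Phi|\geq p(n)+1$. If $n=5$ or $n\geq7$, equality holds only when $\Phi$ is a term times $\delta^r-(-1)^nD_n^{[r]}$ for some $r\geq1$.
\end{proposition}

{\bfseries Proof.} We may assume that $\delta$ does not divide $\Phi$. If $\Phi$ is free of $\delta$, then $|\Phi|\geq p(n+1)\geq p(n)+1$, and the last inequality is strict for $n\geq3$. Otherwise, setting $x_n=0$ shows that $\Phi(0,t)$ is a nonzero $(n-1)$-relation. It has at least $p(n)$ terms, and $\Phi$ has at least one more.

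In the case of equality, Theorem~\ref{thm2} gives $\Phi=\mu D_n^{[s]}+\nu\delta^r$ with terms $\mu,\nu$ in the $t_a$. On $\mathbb C^n$ this reads $(-1)^n\mu(\det\mathbf A)^s+\nu(\det\mathbf A)^r=0$. No $T_a$ is divisible by $x_n$, so $r=s$. Then $(-1)^n\mu+\nu$ is an $n$-relation with at most two terms, and hence is zero. $\Box$

Padding an $m\times m$ matrix with zeros shows in the same way that every identity for the coefficient $D_m$, $1\leq m\leq n$, has at least $p(m)+1$ terms. The Cayley-Hamilton identity as a whole is also as short as possible.

\begin{proposition}\label{prop2}
Suppose that $\sum_{j\geq0}G_j(T)\mathbf A^j=\mathbf 0$ for all $n\times n$ matrices, and that the functions $G_j(T)$ do not all vanish identically. Then $\sum_j|G_j|\geq p(0)+p(1)+\cdots+p(n)$. For traceless matrices, with $n\geq2$ and the $G_j$ free of $t_1$, the corresponding bound is $p(n)$. The Cayley-Hamilton identity attains both bounds.
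\end{proposition}

{\bfseries Proof.} Discard the coefficients that vanish identically, and let $j_0<\cdots<j_s$ be the remaining exponents. Generic generalized Vandermonde matrices are invertible, so $s\geq n$. We claim that for $0\leq d\leq n-1$,
\begin{equation}
\sum_{i\geq d}G_{j_i}(T(x))\,x_l^{j_i}=0\qquad(x\in\mathbb C^{n-d},\;1\leq l\leq n-d)\;.\label{tail}
\end{equation}
For $d=0$ this is the hypothesis. Given Eq.~\eqref{tail}, take $l=n-d$, divide by $x_l^{j_d}$ and set $x_l=0$. This shows that $G_{j_d}$ is an $(n-d-1)$-relation. Taking $l<n-d$ and $x_{n-d}=0$ then gives Eq.~\eqref{tail} for $d+1$. Thus $|G_{j_d}|\geq p(n-d)$ for $d\leq n-1$, and $|G_{j_n}|\geq1$.

In the traceless case only $n-1$ eigenvalues are free, so $s\geq n-1$. The same steps work on $W_{n-d}(1)$ for $d\leq n-2$ and give $|G_{j_d}|\geq q(n-d)$. The total is at least $q(n)+\cdots+q(2)+1=p(n)$. $\Box$

\subsection{Negative powers}

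For invertible $\mathbf A$, reversing the characteristic polynomial gives the well-known identity
\begin{equation}
D_k(\mathbf A)=(-1)^n\det(\mathbf A)\,D_{n-k}(\mathbf A^{-1})\;.\label{recip}
\end{equation}
It has $p(k)+p(n-k)$ terms. Since $q$ is nondecreasing, the least of these numbers for $0\leq k\leq n$ is
\[
h(n)=p(\lfloor n/2\rfloor)+p(\lceil n/2\rceil)\;.
\]
By the Hardy-Ramanujan asymptotics, $h(n)=p(n)^{1/\sqrt2+o(1)}$. We now show that this saving is the largest possible.

\begin{theorem}\label{thm3}
Let $n\geq2$. A nonzero polynomial relation among the $T_a$, $a\in\mathbb Z\setminus\{0\}$, that holds on $SL_n(\mathbb C)$ has at least $h(n)$ terms. So does a nonzero polynomial relation among $\det\mathbf A$ and these traces that holds on $GL_n(\mathbb C)$. Eq.~\eqref{recip} with $k=\lfloor n/2\rfloor$ attains both bounds.
\end{theorem}

{\bfseries Proof.} A relation on $GL_n$ splits into relations that are homogeneous under $\mathbf A\mapsto s\mathbf A$. Setting $\det\mathbf A=1$ in one of these merges no terms. So it suffices to treat a relation $F(t_+;t_-)$ on $SL_n$, where $t_+=(t_a)_{a>0}$ and $t_-=(t_{-a})_{a>0}$. Suppose that $|F|<h(n)$. Then also $|F|<p(n)$, because $h(n)\leq p(1)+p(n-1)\leq p(n)$.

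Give $t_a$ the bidegree $(a,0)$ and $t_{-a}$ the bidegree $(0,a)$. For $0<v<n$, let $F_v$ be the sum of the terms whose bidegree $(d_+,d_-)$ maximizes $(n-v)d_++vd_-$. Let $v$ be a non-integer, $i=\lfloor v\rfloor$ and $j=n-1-i$. For $y\in\mathbb C^i$ and $z\in\mathbb C^j$ with nonzero entries, take the eigenvalues
\[
s^{n-v}y_1,\ldots,s^{n-v}y_i\;,\qquad s^{-v}/z_1,\ldots,s^{-v}/z_j\;,
\]
and a last one that makes the determinant 1. The last one has order $s^{(n-1)v-in}$, and this exponent lies strictly between $-v$ and $n-v$. Letting $s\to+\infty$, we obtain
\begin{equation}
F_v(T(y);T(z))=0\qquad(y\in\mathbb C^i,\;z\in\mathbb C^{n-1-i})\;.\label{init}
\end{equation}

View a nonzero $G(t_+;t_-)$ as a polynomial in $t_-$ with coefficients in $\mathbb C[t_+]$. Call it \emph{$i$-null} if all these coefficients are $i$-relations. Theorem~\ref{thm1} has two consequences.
\begin{itemize}
\item[(i)] If $G$ is $i$-null, each nonzero coefficient has at least $p(i+1)$ terms.
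\item[(ii)] If $G$ is not $i$-null, but $G(T(y);T(z))=0$ on $\mathbb C^i\times\mathbb C^j$, then $G$ has at least $p(j+1)$ nonzero coefficients. Indeed, $G(T(y);t_-)$ is a nonzero $j$-relation for some $y$.
\end{itemize}

Removing finitely many points cuts $(0,n)$ into open intervals on each of which $i=\lfloor v\rfloor$ is constant and $F_v$ is a fixed bihomogeneous component of $F$. On the first interval $F_v$ is $i$-null, since otherwise (ii) gives $|F|\geq p(n)$. On the last it is not, since otherwise (i) gives $|F|\geq p(n)$. So there are two consecutive intervals, with data $(G,i)$ and $(G',i')$, such that $G$ is $i$-null and $G'$ is not $i'$-null. Put $k=i+1$, so that $i'\leq k$.

If $G\neq G'$, they have no monomial in common, and $|F|\geq p(k)+p(n-i')\geq h(n)$, a contradiction. So $G=G'$ and $i'=k\leq n-1$. Then
\[
|G|\geq p(k)\,p(n-k)\geq p(k)+p(n-k)-1\geq h(n)-1\;,
\]
which forces $F=G$. Being bihomogeneous, $F$ now vanishes on all of $GL_n$. Take the eigenvalues $sy_1,\ldots,sy_k$ and $1/(sz_1),\ldots,1/(sz_{n-k})$, and let $s\to\infty$. We find that $F(T(y);T(z))=0$ on $\mathbb C^k\times\mathbb C^{n-k}$. By (i) and (ii),
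\[
|F|\geq p(k)\,p(n-k+1)\geq p(k)\big(p(n-k)+1\big)\geq h(n)\;,
\]
again a contradiction. $\Box$

\section{Applications to Chiral Perturbation Theory\label{sec-chpt}}

An $n$-flavor chiral Lagrangian is built from a field $U\in SU(n)$ and from traceless matrices $X$. We write $\langle\cdot\rangle$ for the trace. The group $SU(n)$ is Zariski dense in $SL_n(\mathbb C)$, and the traceless Hermitian or anti-Hermitian matrices are Zariski dense among the traceless ones. So our bounds apply to these fields. Fewer than $q(n+1)$ distinct monomials in $\langle X^2\rangle,\langle X^3\rangle,\ldots$ are always linearly independent. So are fewer than $h(n)$ distinct monomials in the $\langle U^a\rangle$ and $\langle U^{\dagger a}\rangle$, $a\geq1$. We list shortest relations for two to five flavors.

\subsubsection{The $n=2$ and $n=3$ cases}

For $n=2$ the minimal lengths are 1 for $X$ and 2 for $U$. They are attained by $\langle X^3\rangle=0$ and $\langle U\rangle=\langle U^\dagger\rangle$. For $n=3$ they are 2 and 3, attained by
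\[
2\langle X^4\rangle=\langle X^2\rangle^2\;,\qquad\langle U\rangle^2-\langle U^2\rangle=2\langle U^\dagger\rangle\;.
\]

\subsubsection{The $n=4$ and $n=5$ cases}

For $n=4$ the minimal lengths are 2 and 4, attained by
\[
6\langle X^5\rangle=5\langle X^2\rangle\langle X^3\rangle\;,\qquad\langle U\rangle^2-\langle U^2\rangle=\langle U^\dagger\rangle^2-\langle U^{\dagger2}\rangle\;.
\]
For $n=5$ they are 4 and 5, attained by
\begin{gather*}
24\langle X^6\rangle=18\langle X^2\rangle\langle X^4\rangle+8\langle X^3\rangle^2-3\langle X^2\rangle^3\;,\\
\langle U\rangle^3-3\langle U\rangle\langle U^2\rangle+2\langle U^3\rangle=3\langle U^\dagger\rangle^2-3\langle U^{\dagger2}\rangle\;.
\end{gather*}

\subsubsection{Several matrices}

Consider a relation among traces of nonempty words in arbitrary $n\times n$ matrices $\mathbf A_1,\ldots,\mathbf A_d$. Suppose that it stays formally nonzero when the letters are allowed to commute. Substitute $\mathbf A_i=\mathbf A^{N_i}$, with positive $N_i$ chosen so that the different multidegrees of its words give different exponents. Theorem~\ref{thm1} then shows that the relation has at least $p(n+1)$ terms.

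If the relation is multilinear, substitute $\mathbf A_i=u_iv_i^T$ instead. The result is a polynomial with the same number of terms that vanishes on the matrices $(v_i^Tu_j)$ of rank at most $n$. In this case Ref.~\cite{DKW} gives the larger bound $(n+1)!$.

\section{Applications to General Relativity\label{sec-gr}}

The determinant of a ten-dimensional metric $\mathbf g$ was expanded into 42 products of traces in Ref.~\cite{ZYL}. The spectra of Lorentzian metrics are Zariski dense, so Proposition~\ref{prop1} applies. It shows that the expansion cannot be shortened, and that it is the only one of its length up to monomial factors and $\mathbf g\mapsto\mathbf g^r$.

The inverse metric is usually at hand, however. With $T_{-a}=\mathrm{tr}(\mathbf g^{-a})$, Eq.~\eqref{recip} gives
\begin{equation}
\det\mathbf g=\frac{T_1^5-10T_1^3T_2+15T_1T_2^2+20T_1^2T_3-20T_2T_3-30T_1T_4+24T_5}{T_{-1}^5-10T_{-1}^3T_{-2}+15T_{-1}T_{-2}^2+20T_{-1}^2T_{-3}-20T_{-2}T_{-3}-30T_{-1}T_{-4}+24T_{-5}}
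\end{equation}
wherever the denominator is nonzero. By Theorem~\ref{thm3}, no identity for $\det\mathbf g$ in the traces of integer powers has fewer than these 14 terms. Table~\ref{tab} gives the minimal lengths in other dimensions. The same statements hold for the determinant of a general mixed tensor $S^\mu{}_\nu$, whose traces are scalars.

\begin{table}[ht]
\caption{\label{tab}The least number of terms in an identity for the determinant, with denominators cleared and both sides counted.}
\begin{center}
\begin{tabular}{|l|c|c|c|c|}
\hline
dimension $n$ & ~4~ & ~10~ & ~11~ & ~26~\\
\hline
positive powers: $p(n)+1$ & 6 & 43 & 57 & ~2437~\\
all integer powers: $h(n)$ & 4 & 14 & 18 & 202\\
\hline
\end{tabular}
\end{center}
\end{table}

\section{Conclusions\label{sec-con}}

We have found the exact minimal length of a trace relation for one $n\times n$ matrix. It is $p(n+1)$ for general matrices, $p(n+1)-p(n)$ for traceless ones, and $p(\lfloor n/2\rfloor)+p(\lceil n/2\rceil)$ for unimodular ones when negative powers are allowed. We have also found the minimal lengths of determinant formulae and of Cayley-Hamilton identities. For general matrices with $n\geq4$, all shortest relations have been determined. We have not classified them for $n=2,3$, or in the traceless and unimodular cases.

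\appendix

\section{The Shortest Relations in the $n=4$ Case\label{app}}

Let $F$ be a 4-relation with seven terms that is divisible by no variable, and let $a$ be its least index. We show that $F$ is a constant times $D_5^{[a]}$.

{\bfseries Step 1: the shape of $F$.} Write $F=\sum_{j=0}^Jt_a^{m_j}F_j$, with $0=m_0<\cdots<m_J$ and nonzero $F_j$ free of $t_a$. By Lemma~\ref{lem3}, $\prod_{i<j}(\theta_a-m_i)F$ is a $(4-j)$-relation for $j\leq4$. If $J\leq3$, going down from $j=J$ shows that every $F_j$ is a $(4-J)$-relation. Then $|F|\geq(J+1)p(5-J)$, which equals $10,9,8$ for $J=1,2,3$. So $J\geq4$.

Moreover, $F_0$ vanishes on $W_4(a)$ and $F_1$ on $W_3(a)$, so each has at least two terms. Hence $J=4$, the polynomials $F_0,F_1$ are binomials, and $F_2,F_3,F_4$ are single terms.

{\bfseries Step 2: constant Laurent terms.} A \emph{Laurent term} is a quotient of two terms. By Lemma~\ref{lem1}, one that is free of $t_a$ is generically finite and nonzero on $W_3(a)$ and on $W_4(a)$. Put
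\[
\rho=\frac{6t_5}{5t_2t_3}\;,\qquad\sigma=\frac{2t_4}{t_2^2}\;,\qquad\tau=\frac{12t_7}{7t_2^2t_3}\;,\qquad w=\frac{1-\sigma}2\;,\qquad z=\frac{3t_1t_2}{2t_3}\;.
\]
We use the same letters for their values at $t=T(x)$. On $\mathbb C^4$ we have
\begin{align}
\rho-1+zw&=-\frac{T_1^2}{T_2}+\frac{T_1^3}{2T_3}-\frac{T_1^5}{20T_2T_3}\;,\label{A1}\\
\rho-1+z(\rho-\tau)&=-\frac{T_1^2}{T_2}\bigg[1-\frac z3(2-\rho)-\frac{T_1^3}{5T_3}+\frac{T_1^4T_2}{5T_3^2}-\frac{T_1^6}{35T_3^2}\bigg]\;.\label{A2}
\end{align}
The first identity is $D_5=0$. The second is the vanishing in four variables of the Schur function $s_{(3,2,1,1,1)}$, and can be checked by eliminating $T_5$ and $T_7$ with Newton's identities. On $W_4(1)$ the functions $T_2,T_3,w$ are independent, and
\[
\rho=1\;,\qquad\sigma=1-2w\;,\qquad\tau=1-w\;.
\]
On the subset $W_3(1)$, where $x_4=0$, we have $w=0$. We need two facts.
\begin{itemize}
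\item[(a)] A Laurent term free of $t_1$ that is constant on $W_3(1)$ has the form $c\rho^i\sigma^j\tau^l$.
\item[(b)] For any $r\geq1$, a Laurent term free of $t_r$ that is constant on $W_4(r)$ has the form $c(\rho^{[r]})^i$.
\end{itemize}

For (a) we use the following result \cite[Sec.~4]{CSS}, whose odd-degree case is due to Beukers \cite{Beukers}. No two of the polynomials $1+u^b+(-1-u)^b$, $b\geq2$, have a common zero outside $\{0,-1,e^{\pm2\pi i/3}\}$, and each has a zero outside this set unless $b\in\{2,3,4,5,7\}$. So only these five indices can occur in the Laurent term. Since $T_2$ and $T_3$ are independent on $W_3(1)$, (a) follows.

For (b), let the Laurent term be $L=c\prod_d t_d^{\alpha_d}$. Suppose that $b$ is the least index with $\alpha_b\neq0$ and $r\nmid b$. Choose a regular point $y\in W_3(r)$ at which all traces occurring in $L$ are nonzero. Choose a holomorphic curve $y(\epsilon)$ with $y(0)=y$ and $T_r(y(\epsilon))=-\epsilon$. Then $(y(s^r),s)\in W_4(r)$. Along this curve the coefficient of $s^b$ in $\log L$ is $\alpha_b/T_b(y)\neq0$, a contradiction. So all indices are multiples of $r$, and the substitution $x_i\mapsto x_i^r$ reduces (b) to $r=1$. That case follows from (a), since $1-2w$ and $1-w$ are multiplicatively independent.

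{\bfseries Step 3: reduction to $a=1$.} By (b), $F_0=\mu\big((\rho^{[a]})^g-1\big)$ for a term $\mu$ and some $g\geq1$. Suppose that $F$ has an index not divisible by $a$, and let $b$ be the least one. The variable $t_b$ has the same exponent $f$ in both terms of $F_0$. By Lemma~\ref{lem3}, $(\theta_b-f)F$ and $\theta_aF$ are 3-relations, and every monomial of the first is among the five monomials of the second. A nonzero 3-relation has at least five terms, so $(\theta_b-f)F=\kappa\theta_aF$ for a constant $\kappa$.

Thus $t_b$ has exponent $f+\kappa m_j$ in $F_j$. Since $t_b$ occurs in $F$ but does not divide it, $\kappa\neq0$, and $F|_{t_b=0}$ is either $F_0$ or $t_a^{m_4}F_4$. It vanishes on $W_4(b)$, so it cannot be a single term and must be $F_0$. Then (b) says that $(\rho^{[a]})^g$ is a constant times a power of $\rho^{[b]}$, which is false. So all indices are multiples of $a$, and we may assume that $a=1$.

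{\bfseries Step 4: the first four terms.} Use $T_1,\ldots,T_4$ as coordinates and expand in powers of $T_1$. The leading coefficient of a Laurent term free of $t_1$ is its restriction to $W_4(1)$. By Eq.~\eqref{A1}, $F_0=-g\mu zw+O(T_1^2)$, so $m_1=1$. By (a), $F_1=\nu(M-1)$, where $\nu$ is a term and $M\neq1$ is a product of powers of $\rho,\sigma,\tau$. The coefficient of $T_1$ in $F=0$ gives
\[
\frac{t_1\nu}{\mu z}\,(M-1)=gw\qquad\text{on }W_4(1)\;.
\]
So the Laurent term $t_1\nu/(\mu z)$, which is free of $t_1$, is a function of $w$ alone on $W_4(1)$. It is therefore constant on $W_3(1)$. By (a),
\begin{equation}
F_0+t_1F_1=\mu\big[\rho^g-1+cz(M_1-M_2)\big]\;,\label{four}
\end{equation}
where $c\neq0$ and $M_1\neq M_2$ are products of integer powers of $\rho,\sigma,\tau$.

Now put $(T_1,T_2,T_3,T_4)=(\epsilon z,\,2,\,3\epsilon,\,2-4w)$ and let $\epsilon\to0$. By homogeneity, $T_b=u_b+O(\epsilon^2)$ for even $b$ and $T_b=\epsilon u_b+O(\epsilon^3)$ for odd $b$, where the $u_b$ are polynomials in $w,z$. The eigenvalues $(1+\epsilon,-1,\epsilon(z-1),0)$ have the same leading behavior, with $w=0$. They show that at $w=0$ we have $u_b=2$ for even $b$ and $u_b=b$ for odd $b\geq3$. So the leading coefficient in $\epsilon$ of any term of $t_1^{m_j}F_j$ becomes a nonzero constant times $z^{m_j}$ at $w=0$.

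The terms of $F$ of lowest order in $\epsilon$ must cancel, so the single terms with $j=2,3,4$ are not among them. The four terms in Eq.~\eqref{four} all have the same order, and therefore cancel in the limit. By Eqs.~\eqref{A1} and \eqref{A2}, the limiting values satisfy $\rho=1-zw$ and $\tau=\rho-w$. We obtain
\begin{equation}
c\,(M_1-M_2)=w\,(1+\rho+\cdots+\rho^{g-1})\;,\qquad\sigma=1-2w\;,\quad\tau=\rho-w\;,\label{unit}
\end{equation}
identically in the independent variables $w$ and $\rho$.

If $M_1$ or $M_2$ had a pole along $\sigma=0$ or $\tau=0$, then $M_1/M_2$ would equal 1 along that line. This forces $M_1=M_2$, so both are polynomials in $w$. By Eq.~\eqref{unit}, neither $\sigma$ nor $\tau$ divides both. If one had degree $d\geq2$ in $w$, their leading terms would have to cancel. They would then be $\rho^i\sigma^d$ and $\rho^j\tau^d$, whose leading coefficients differ. So both have degree at most one. Since they agree at $w=0$, the difference $M_1-M_2$ is $\pm\rho^i$ times one of
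\[
1-\sigma=2w\;,\qquad\rho-\tau=w\;,\qquad\tau-\rho\sigma=w(2\rho-1)\;.
\]
Eq.~\eqref{unit} excludes the third and forces $g=1$ and $i=0$. Hence $F_0+t_1F_1$ is $\mu$ times the left side of Eq.~\eqref{A1} or of Eq.~\eqref{A2}, as a polynomial in the $t_b$.

{\bfseries Step 5: the last three terms.} In the case of Eq.~\eqref{A1}, subtract from $F$ the corresponding multiple of $D_5$. After clearing denominators, this leaves a 4-relation with at most six terms, which is zero by Theorem~\ref{thm1}. So $F$ is a constant times $D_5$.

In the case of Eq.~\eqref{A2}, the Laurent terms $N_j=t_2t_1^{m_j-2}F_j/\mu$ satisfy
\[
N_2+N_3+N_4=1-\frac z3(2-\rho)-\frac{T_1^3}{5T_3}+O(T_1^4)\;,\qquad\rho=1-zw+O(T_1^2)\;.
\]
Their orders in $T_1$ are strictly increasing, so we can read them off in turn. First, $N_2=1$ on $W_4(1)$, so $N_2=\rho^i$ by (b).

Next, $N_3$ has leading part $-\frac z3(1-3iw)$. By (a), $1-3iw$ must be a product of powers of $1-2w$ and $1-w$. As $i$ is an integer, $i=0$. Then $N_3=-\frac z3\rho^j$ for some integer $j$, and
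\[
N_4=\frac z3(\rho^j+\rho-2)-\frac{T_1^3}{5T_3}+O(T_1^4)\;.
\]
If $j\neq-1$, the leading part is $-\frac13(j+1)z^2w$. Its coefficient vanishes on $W_3(1)$, which is impossible for a Laurent term. If $j=-1$, the leading part is
\[
-\frac{T_1^3}{5T_3}\bigg(1-\frac{45\,w^2T_2^3}{8\,T_3^2}\bigg)\;.
\]
The bracket is constant on $W_3(1)$, but is not a function of $w$ alone on $W_4(1)$. By (a), it is not the restriction of a Laurent term. So the case of Eq.~\eqref{A2} does not occur. $\Box$

\end{document}
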